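\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\subjclass[2020]{Primary 57K10; Secondary 20F36, 68Q17}

\begin{document}

\title{A knot whose shadows are hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a fixed prime knot $K$ for which it is NP-complete to decide whether a given shadow resolves into $K$. The same holds for the torus link $T_{n,n}$, for each sufficiently large $n$. Both statements remain true for shadows of bounded width.
\end{abstract}

\maketitle

\section{Introduction}

Erasing the over/under information from a knot or link diagram leaves a \emph{shadow}. Any way of putting such information back is a \emph{resolution}, and a shadow \emph{resolves into} a link $L$ if one of its resolutions is a diagram of $L$. Our links are unoriented. Reversing every crossing produces the mirror image, so it makes no difference below whether mirror images are identified.

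Medina and Salazar~\cite{MS} single out, as the fundamental problem of the subject, that of finding the knots into which a given shadow resolves. For a few small knots and links, the shadows that resolve into them have been described completely. Alba and Salazar~\cite{AS} recently turned these descriptions into linear-time algorithms, and posed the general problem.

\begin{question}\label{que:main}
For a fixed link $L$, how hard is it to decide whether a shadow resolves into $L$?
\end{question}

One might expect the task to be easy for every $L$. Extra crossings give extra freedom, and unwanted ones can often be neutralized by laying the strands on top of one another. It is thus tempting to think that only boundedly many crossings ever matter. Our main result is that the problem can be as hard as possible, even for a knot.

We draw shadows on the sphere. The \emph{width} of a shadow is the least $w$ such that, after a homeomorphism, every circle of latitude meets it in at most $w$ points. Shadows of bounded width have bounded path-width as graphs.

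\begin{theorem}\label{thm:knot}
There is a prime knot $K$ such that deciding whether a shadow resolves into $K$ is NP-complete, even for shadows of bounded width.
\end{theorem}

This $K$ is a large satellite. For links, hardness occurs in a very familiar family.

\begin{theorem}\label{thm:link}
For each sufficiently large fixed $n$, deciding whether a shadow resolves into the torus link $T_{n,n}$ is NP-complete, even for shadows of bounded width.
\end{theorem}

In contrast, the problem takes linear time for $T_{2,2}$ and $T_{3,3}$~\cite{AS}. Unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thm:knot} rules out any efficiently testable description of the shadows of $K$.

\subsection{Related work}

Taniyama characterized the shadows of the knots with at most five crossings~\cite{T1} and of several small links~\cite{T2}. Takimura~\cite{Tak} did the same for $6_2$, and Alba, Ram\'\i rez, and Salazar~\cite{ARS} for $T_{3,3}$. These results underlie the algorithms in~\cite{AS}. For a general fixed link, the bound given in~\cite{AS} is exponential time. It rests on Lackenby's theorem~\cite{Lac} that recognizing the diagrams of any fixed link is in NP.

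Several other problems on link diagrams are NP-hard~\cite{KT,dMRST}. In those problems, a number that is part of the input, such as a number of components or of moves, grows with the instance. Here the only input is a shadow.

We use Hanaki's idea~\cite{Han} of diagrams in which only some crossings are prescribed. Extracting information about a link from its lifts to a branched cover is classical; see~\cite{KY,CO}. Lemma~\ref{lem:hard} is a variant of the hardness results of Myasnikov, Nikolaev, and Ushakov~\cite{MNU} for products of free groups.

\section{Proofs of Theorems~\ref{thm:knot} and~\ref{thm:link}}

Here is an outline. We encode a hard problem about products in a fixed braid group. The obstacles are that every crossing of a shadow is free, and that the target may not depend on the instance. Two operations overcome them.

First, a new strand that encircles the old ones can force crossings among them. In the shadow of $\sigma_2^2\sigma_1\sigma_2^2$, for example, the middle crossing involves one strand that has already clasped the third strand and one that has not. Its sign can therefore be detected in a double branched cover. With $O(\log \ell)$ new strands we can force $\ell$ crossings, while multiplying the target by just one full twist.

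Second, $M$ strands can be joined into one without losing information. The price is a target with polynomially many crossings.

For large $N$, the logarithm of a polynomial in $N$ is much smaller than $N$. Alternating the two operations therefore takes the full twist on $N$ strands back to itself, with room left over for one step of a computation. We iterate this, and finally close up the strands into a link or a knot.

\subsection{Tangles, words, and local knots}

A \emph{tangle} is a finite family of disjoint arcs, its \emph{strands}, properly embedded in a ball. Tangles are considered up to isotopy fixing the boundary. A \emph{string link} is a tangle in a cube whose strands run from standard points on the top to standard points on the bottom. It is \emph{pure} if it does not permute these points. String links are multiplied by stacking, and braids are invertible.

In the positive generator $\sigma_i$ of the braid group $B_n$, the strand that moves to the left passes over. We include $B_n$ in $B_{n+1}$ by adding a straight strand on the right. Let $\Delta_m$ be the positive half twist on the first $m$ strands, and let
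\[
E_n=\sigma_n\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_n .
\]
In $E_n$ the last strand encircles the first $n$. Thus $E_n$ commutes with every string link on the first $n$ strands, and $\Delta_{n+1}^2=\Delta_n^2E_n$.

A \emph{word} is a product of string link shadows and braid diagrams. The crossings of the braid diagrams are \emph{prescribed}, and a resolution of the word makes choices only at the other crossings.

A \emph{local knot} of a tangle, or of a link with several components, is a ball that meets it in a single knotted arc. Untying all local knots gives the \emph{core}, which is well defined by the usual uniqueness argument for prime decompositions. A braid is its own core. A word or shadow \emph{weakly resolves} into $\beta$ if one of its resolutions has core $\beta$. This weaker notion is needed only for Theorem~\ref{thm:knot}.

\subsection{A hard problem about braids}

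Let $G$ be the group of pure braids on the twelve strands $3,\ldots,14$. We regard it as a subgroup of $B_n$ for every $n\ge14$.

\begin{lemma}\label{lem:hard}
There is a finite family $\mathcal A$ of finite nonempty subsets of $G$ for which the following problem is NP-hard: given $A_1,\ldots,A_\ell\in\mathcal A$, decide whether $1\in A_1\cdots A_\ell$.
\end{lemma}

\begin{proof}
There is a fixed finite set of Wang tiles for which it is NP-hard to decide whether an $m\times m$ square with given boundary colours can be tiled. Indeed, one applies the tableau construction to a fixed machine for an NP-complete language; see~\cite{vEB}. Let $F$ be the free group on the colours. It embeds in the free group $\langle\sigma_1^2,\sigma_2^2\rangle\subset B_3$, so $F^4$ embeds in $G$.

We write positive words in the four coordinates. Using singletons, write the top boundary in coordinate~2. Then, for each row, write its left boundary colour in coordinate~4, take $m$ copies of the set of all tiles, each recorded as $(\text{north},\text{south},\text{west},\text{east})$, and write its right boundary colour in coordinate~3. Finally, write the bottom boundary in coordinate~1.

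Each coordinate now holds a word of length $m(m+1)$. The chosen tiles form a tiling exactly when the first two words agree and the last two words agree. We test this with $m(m+1)$ copies of the set of all $(a^{-1},a^{-1},b^{-1},b^{-1})$, where $a$ and $b$ range over the colours.
\end{proof}

\subsection{The Multiplication Lemma}

A \emph{frame} $R$ is a shadow with a rectangular hole. We write $R(S)$ for the result of filling the hole with a string link shadow $S$. The next lemma is the heart of the paper, and is proved in Section~\ref{sec:mult}.

\begin{lemma}[Multiplication Lemma]\label{lem:mult}
For every sufficiently large $N$ there are a pure shadow $S_0$ on $N$ strands, and frames $R_A$ $(A\in\mathcal A)$ that take pure shadows on $N$ strands to pure shadows on $N$ strands, with the following property. If
\begin{equation}\label{eq:S}
S=R_{A_\ell}(\cdots R_{A_1}(S_0)\cdots)
\end{equation}
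and $g\in G$, then the following are equivalent: \textup{(i)} $g\in A_1\cdots A_\ell$; \textup{(ii)} $S$ resolves into $g\Delta_N^2$; \textup{(iii)} $S$ weakly resolves into $g\Delta_N^2$.
\end{lemma}

\subsection{Closing up the strands}

Let $S$ be a pure shadow on $N$ strands, closed up on the right as one closes a braid. Below $S$, encircle the band of $N$ strands by three parallel circles $z_1,z_2,z_3$, one after another. To the left of the band, insert a positive full twist among these three circles. Let $\widehat S$ be the resulting shadow. Each of the $N$ strands meets the new circles in the order $z_1,z_1,z_2,z_2,z_3,z_3$, and all crossings among the $z_i$ lie to the left of the band.

\begin{lemma}\label{lem:link}
Let $n=N+3$. If $S$ resolves into $\Delta_N^2$, then $\widehat S$ resolves into $T_{n,n}$. If $\widehat S$ weakly resolves into $T_{n,n}$, then $S$ weakly resolves into $\Delta_N^2$.
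\end{lemma}

\begin{lemma}\label{lem:knot}
Fix $N$, $S_0$, and the frames $R_A$ as in Lemma~\ref{lem:mult}, and let $n=N+3$. There are a prime knot $K$ and a frame $R$ such that, for every $S$ of the form~\eqref{eq:S}, $R(S)$ is a knot shadow with the following properties. If $S$ resolves into $\Delta_N^2$, then $R(S)$ resolves into $K$. If $R(S)$ resolves into $K$, then $\widehat S$ weakly resolves into $T_{n,n}$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:link} and~\ref{sec:knot}.

\begin{proof}[Proof of Theorems~\ref{thm:knot} and~\ref{thm:link}]
Both problems are in NP: guess a resolution and use~\cite{Lac}. Given $A_1,\ldots,A_\ell$, form $S$ as in~\eqref{eq:S}. By Lemmas~\ref{lem:mult}--\ref{lem:knot},
\[
1\in A_1\cdots A_\ell\iff \widehat S\text{ resolves into }T_{n,n}\iff R(S)\text{ resolves into }K.
\]
Both shadows consist of $\ell+2$ concentric pieces taken from a fixed finite list. Hence they can be built in polynomial time and have bounded width. Lemma~\ref{lem:hard} completes the proof.
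\end{proof}

\section{Two operations on words}

Every lemma in this section holds both for resolving and for weakly resolving. The proofs are the same, except at one point that we indicate.

Suppose that a strand $c$ of a tangle diagram has no self-crossings. Then $c$ is unknotted, and the $q$-fold cyclic cover branched along $c$ is a ball. It is assembled from $q$ copies of the original ball, cut open along the curtain that hangs below $c$. Every other strand has $q$ lifts, which we tell apart by their initial points.

An equivalence of tangles lifts to a homeomorphism of the covers that fixes the boundary. Hence the tangle formed by any chosen set of lifts is an isotopy invariant. Since local knots lift to local knots, the core of this tangle depends only on the core of the original one.

\subsection{Forcing crossings}

Orient the strands. Label each point not on $c$ by the parity of the number of times that its strand has so far passed under $c$. A crossing not on $c$ is \emph{odd} if its two labels differ.

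\begin{proposition}\label{pro:odd}
Let $D$ and $D'$ be tangle diagrams that agree outside some disjoint disks missing $c$, and that join the boundary points of each disk in the same way. Suppose that they have the same core. Then for any two distinct strands $x,y$ other than $c$, the sum of the signs of the odd crossings between $x$ and $y$ is the same in $D$ and in $D'$.
\end{proposition}

\begin{proof}
In the double cover, take the lift of $x$ that starts in sheet $0$ and the lift of $y$ that starts in sheet $1$. Close them by fixed arcs outside the ball, and let $\lambda$ be their linking number. By hypothesis, $\lambda$ is the same for $D$ and $D'$.

We can pass from $D$ to $D'$ by Reidemeister moves and crossing changes inside the disks, where the labels are constant along each arc. The Reidemeister moves change neither $\lambda$ nor the sum. The two chosen lifts are in the same sheet at a crossing of $x$ with $y$ exactly when that crossing is odd. Changing such a crossing from negative to positive adds $1$ to $\lambda$ and $2$ to the sum. Any other crossing change affects neither.
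\end{proof}

For $1\le m\le n$, define the positive braid diagrams
\[
\Phi_m=\prod_{j=1}^m\bigl(\sigma_m^2\,\sigma_{m-1}\sigma_{m-2}\cdots\sigma_j\bigr),\qquad
C_{n,m}=\sigma_n\cdots\sigma_{m+1}\,\Phi_m\,\sigma_{m+1}\cdots\sigma_n .
\]
The last factor of $\Phi_m$ is just $\sigma_m^2$. In $\Phi_m$, the first $m$ strands take turns clasping strand $m+1$. After its clasp, each one moves to the left over all those that are still waiting. We have
\begin{equation}\label{eq:C}
\Phi_m=\Delta_{m+1}^2\Delta_m^{-1}=E_m\Delta_m,\qquad C_{n,m}=E_n\Delta_m .
\end{equation}
To see this, put $\rho=\sigma_m^2\sigma_{m-1}\cdots\sigma_1$. Recall that $\rho^m=\Delta_{m+1}^2$, and that $\sigma_i\rho=\rho\sigma_{i+1}$ for $i\le m-2$. The $j$th factor of $\Phi_m$ is $\rho(\sigma_{j-1}\cdots\sigma_1)^{-1}$. Moving all copies of $\rho$ to the left gives
\[
\Phi_m=\rho^m\prod_{j=1}^m(\sigma_{m-1}\cdots\sigma_{m-j+1})^{-1}=\Delta_{m+1}^2\Delta_m^{-1}.
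\]
The formula for $C_{n,m}$ follows because $\Delta_m$ commutes with $\sigma_{m+1},\ldots,\sigma_n$.

\begin{lemma}\label{lem:cap}
Let $\varepsilon=\pm1$, and let $W=W_0\Delta_{m_1}^{\varepsilon}W_1\cdots\Delta_{m_r}^{\varepsilon}W_r$, where the $W_j$ are words on $n$ strands. Let $W'$ be the word on $n+1$ strands obtained by replacing each displayed $\Delta_{m_j}^\varepsilon$ with the shadow of $C_{n,m_j}$. For every $\beta\in B_n$, the word $W'$ resolves into $\beta E_n^{\varepsilon r}$ if and only if $W$ resolves into $\beta$.
\end{lemma}

\begin{proof}
Mirroring inverts both $\Delta_m$ and $E_n$, so we may assume that $\varepsilon=1$. If $W$ resolves into $\beta$, make all new crossings positive and apply~\eqref{eq:C}.

Conversely, let $D$ be a resolution of $W'$ into $\beta E_n^r$, and let $c$ be its last strand. Every other strand crosses $c$ exactly $2r$ times, and the signs of these crossings must add up to $2r$. Hence they are all positive. In each $C_{n,m_j}$, every other strand therefore passes under $c$ exactly once. It follows that the crossings inside the $W_j$ are not odd, while all crossings of the $C_{n,m_j}$ that do not involve $c$ are odd.

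Form $D'$ by making each $C_{n,m_j}$ positive and replacing each $W_j$ with a braid that has the same permutation. We can choose these braids so that $D'$ represents $\beta E_n^r$. Proposition~\ref{pro:odd} now shows that all odd crossings of $D$ are positive. Deleting $c$ thus turns each $C_{n,m_j}$ into $\Delta_{m_j}$, and leaves a resolution of $W$ into $\beta$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $W$ be a word on $n$ strands with at most $2^t/3$ prescribed crossings, where $t\ge1$. There is a shadow $S$ on $n'=n+8(t+1)$ strands such that, for every $\beta\in B_n$, $S$ resolves into $\beta\Delta_{n'}^2$ if and only if $W$ resolves into $\beta$.

The shadow $S$ has the same permutation as $W$. It contains each shadow factor of $W$ once, and is otherwise independent of these factors.
\end{lemma}

\begin{proof}
Call the braids $\Delta_m^{\pm1}$ \emph{letters}. Since $\sigma_i=\Delta_{i+1}\Delta_2\Delta_{i+1}^{-1}$, we can write the prescribed part of $W$ with at most $2^t$ letters. Put $a_0=0$, and $a_i=(-2)^{t+1-i}$ for $1\le i\le t+1$.

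After stage $i$ we will have a word on $n_i=n+8i$ strands that resolves into $\beta\Delta_{n_i}^{2a_i}$ if and only if $W$ resolves into $\beta$. At stage $i$, let $\varepsilon$ be the sign of $a_i$. Append $2|a_i-a_{i-1}|$ letters $\Delta_{n_{i-1}}^{\varepsilon}$, which changes the target to $\beta\Delta_{n_{i-1}}^{2a_i}$. We then remove all letters of sign $\varepsilon$. There are at most $3|a_1|$ of them if $i=1$, at most $8|a_2|$ if $i=2$, and $6|a_i|$ if $i\ge3$. After padding with trivial letters $\Delta_1^\varepsilon$, eight applications of Lemma~\ref{lem:cap} with $r=|a_i|$ remove them all. Since $\Delta_j^{2a_i}E_j^{a_i}=\Delta_{j+1}^{2a_i}$, the new target is $\beta\Delta_{n_i}^{2a_i}$.

After the last stage no letters remain, and $a_{t+1}=1$.
\end{proof}

\subsection{Joining strands}

For a braid $g$ on $k$ strands, let $g_{[j]}$ denote $g$ placed on the strands $j,\ldots,j+k-1$.

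\begin{lemma}\label{lem:join}
For $M\ge2$ and $k\ge1$ there are a frame $R$ and a pure braid $\gamma\in B_{k+3}$, with $O(M^3+Mk+k^2)$ crossings, such that the following holds. Let $S$ be a shadow on $M+k$ strands with the same permutation as $\Delta_M$. Then $R(S)$ is a pure shadow on $k+3$ strands. For every pure $g\in B_k$, it resolves into $\gamma g_{[3]}$ if and only if $S$ resolves into $g_{[M+1]}\Delta_M^{-1}\Delta_{M+k}^2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the positive full twist on $k+1$ strands. Define a tangle $X_g$ as follows. It has a vertical band of $k+1$ strands, which carries the braid $\tau g$ near its bottom. Above this braid it has $M$ \emph{hooks}, one below another. The $i$th hook starts at a point $s_i$ on the left side, goes once positively around the band, and returns to a point $e_i$ just below $s_i$.

\smallskip\noindent\emph{Step 1: turning $M$ strands into hooks.}
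Append to $S$ the shadow of $E_{M+k}$, and call the new strand $d$. Bend the first $M$ top ends and the first $M$ bottom ends to the left side, without creating crossings. Number these $M$ strands so that their starts and ends appear, from top to bottom, in the order $s_1,\ldots,s_M,e_1,\ldots,e_M$. Now shuffle them into the order $s_1,e_1,\ldots,s_M,e_M$, by letting the arc to $e_i$ cross the arc from $s_j$ once for each $j>i$. Call this tangle shadow $S^\circ$.

We claim that $S^\circ$ resolves into $X_g$ if and only if $S$ resolves into $\theta=g_{[M+1]}\Delta_M^{-1}\Delta_{M+k}^2$.

Let $D'$ be the diagram obtained by putting $\theta$ in place of $S$, making $E_{M+k}$ positive, and letting the arcs to the $e_i$ pass over in the shuffle. By~\eqref{eq:C}, the braid $\theta E_{M+k}$ is $\Phi_M$ with its last strand replaced by a band of $k+1$ strands carrying $\tau g$. In this form, the first $M$ strands cross each other only where a part that has already gone around the band passes over a part that has not. The same is true in the shuffle. Thus, to the left of the band, these two kinds of parts lie in two layers, each free of crossings. Straightening each layer shows that $D'$ represents $X_g$. This proves the ``if'' part of the claim.

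Conversely, let $D$ be a resolution of $S^\circ$ into $X_g$. Each strand other than $d$ crosses $d$ twice, and the signs must add up to $2$, as they do in $D'$. So $D$ and $D'$ agree along $d$. With respect to $d$, the odd crossings are exactly those of the shuffle, and any two strands share at most one of them. By Proposition~\ref{pro:odd}, $D$ and $D'$ agree on the shuffle. Undoing the shuffle and the bending, and deleting $d$, we find that $S$ is resolved into $\theta$.

\smallskip\noindent\emph{Step 2: joining the hooks.}
Put $p_i=i+2Mi^2$ and $b_i=p_{i+1}-p_i$. The differences
\[
p_j-p_i=(j-i)\bigl(1+2M(i+j)\bigr)\qquad(1\le i,j\le M,\ i\ne j)
\]
are nonzero and pairwise distinct. Indeed, the residue modulo $2M$ determines $j-i$, and then $i+j$ is determined as well.

For a tangle $X$ that joins its ends as $X_g$ does, form a string link $\Lambda(X)$ as follows. Add a vertical strand $c$ on the far left. Lead $s_1$ to the top and $e_M$ to the bottom. For $i<M$, join $e_i$ to $s_{i+1}$ by an arc that twists with $c$ as in $\sigma_1^{2b_i}$. The hooks now form a single strand $y$. We have $\Lambda(X_g)=\gamma g_{[3]}$, where
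\[
\gamma=\alpha\,\sigma_1^{2b_1}\,\alpha\cdots\alpha\,\sigma_1^{2b_{M-1}}\,\alpha\,\tau_{[3]},\qquad
\alpha=\sigma_2\cdots\sigma_{k+2}\,\sigma_{k+2}\cdots\sigma_2 .
\]
Let $R(S)$ be the shadow of $\Lambda(S^\circ)$. In a resolution into $\gamma g_{[3]}$, the linking number of $c$ and $y$ forces all crossings on $c$ to be positive. So it remains to show that $X=X_g$ whenever $\Lambda(X)=\Lambda(X_g)$, and likewise for cores.

Regard the cube as a solid cylinder with axis $c$. The tangle $X$ lies in a vertical box on one side of the axis. Outside the box, $y$ descends close to the axis, and turns $b_i$ times around it between hooks $i$ and $i+1$. Take the $q$-fold cover branched along $c$, with $q>2p_M+2$. Number the copies of the box in the direction in which $y$ turns.

Let $\tilde y_i$ be the lift of $y$ whose $i$th hook lies in copy $0$. Its $j$th hook then lies in copy $p_j-p_i$. Let $H(X)$ be the tangle formed by $\tilde y_1,\ldots,\tilde y_M$ and the $k+1$ band strands in copy $0$. Copy $0$ contains all of $X$. Every other copy meets $H(X)$ in at most one hook, which is therefore at worst a local knot. Replace each of these lone hooks by a vertical segment, and call the result $H_0(X)$.

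The tangle $H_0(X)$ lies in a proper sector of the covering cylinder. Project it radially, recording only angle and height. Outside copy $0$, the lifts $\tilde y_i$ project into distinct horizontal translates of one descending staircase, so they do not cross. Moreover, $\tilde y_i$ passes the angle of copy $0$ only at its $i$th hook. Hence $H_0(X)$ consists of $X$ together with disjoint planar arcs, independent of $X$, that lead the points $s_i,e_i$ to the boundary. Retracting these arcs identifies $H_0(X)$ with $X$, in a way that does not depend on $X$.

If $\Lambda(X)$ has core $\Lambda(X_g)$, then $H(X)$ and $H(X_g)$ have the same core, and so $X$ has core $X_g$. This proves the weak statement.

For the exact statement, suppose that $\Lambda(X)=\Lambda(X_g)$. Then $H(X)=H(X_g)$, and so $\tilde y_1$ is unknotted. Its knot type is the sum of the knot types of all the hooks of $X$, so every hook is unknotted. Thus $H_0(X)=H(X)=H_0(X_g)$, and $X=X_g$.
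\end{proof}

\section{Proof of Lemma~\ref{lem:mult}}\label{sec:mult}

We first build a word that chooses an element of a finite set.

\begin{proposition}\label{pro:choice}
For each finite nonempty $A\subset G$ there is a word $Q_A$ on $14$ strands all of whose resolutions are pure braids, and whose resolutions that lie in $G$ are exactly the elements of $A$.
\end{proposition}

\begin{proof}
Write $A=\{g_1,\ldots,g_r\}$, and let $U$ be the product of shadows of braid diagrams of $g_1,\ldots,g_r$ on the strands $3,\ldots,14$. A pure braid shadow resolves into the trivial braid, by putting its strands in separate layers. Hence the resolutions of $U$ form a finite subset of $G$ that contains $A$.

Let $F$ be the free group of pure braids on the strands $2,\ldots,14$ in which only strand $2$ moves. By Artin's theorem, $G$ acts faithfully on $F$ by conjugation. Roots in $F$ are unique, so the fixed subgroup of a nontrivial automorphism has infinite index. A group is not a finite union of subgroups of infinite index~\cite{Neu}. We may therefore choose $w\in F$ such that the elements $uwu^{-1}$ are distinct for distinct resolutions $u\in G$ of $U$.

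For $v\in F$, put $Z(v)=v\sigma_1^2v^{-1}$. Then $gZ(v)g^{-1}=Z(gvg^{-1})$ for $g\in G$. Let $Z^*$ be the word $Z(w)$ with the two crossings of $\sigma_1^2$ left free, and set
\[
Q_A=\Bigl(\prod_{i=1}^r g_iZ^*g_i^{-1}\Bigr)\,U\,Z(w)^{-1}.
\]
Its resolutions are the braids
\begin{equation}\label{eq:Q}
\Bigl(\prod_{i=1}^r Z(g_iwg_i^{-1})^{e_i}\Bigr)\,Z(uwu^{-1})^{-1}\,u,
\end{equation}
where $e_i\in\{-1,0,1\}$ and $u$ is a resolution of $U$. Taking $u=g_i$, $e_i=1$, and all other exponents zero, we obtain $g_i$.

For the converse, let $F'$ be the free group of pure braids in which only strand $1$ moves, and let $H$ be the normal closure of $\sigma_1^2$ in $F'$. Deleting strand $2$ identifies $F'/H$ with $F$. The abelianization of $H$ is free abelian, with one basis element for each coset in $F'/H$: the class of $f\sigma_1^2f^{-1}$ is the basis element for the coset of $f$.

Doubling the moving strand of $v\in F$ gives a braid that commutes with $\sigma_1^2$. This braid has the form $fv$, where $f\in F'$ maps to $v$ in $F'/H$. Hence $Z(v)=f^{-1}\sigma_1^2f$. The elements $Z(v)$ are therefore independent in the abelianization of $H$.

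Suppose that~\eqref{eq:Q} lies in $G$. As $F'\cap G=1$, the product of its $Z$-factors is trivial. By independence, $uwu^{-1}=g_iwg_i^{-1}$ for some $i$. Thus~\eqref{eq:Q} equals $u=g_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
For a pure shadow $S$ on $N$ strands, let $V(S)$ be the set of $g\in G$ such that $S$ resolves into $g\Delta_N^2$. We construct $S_0$ and $R_A$ so that
\[
V(S_0)=\{1\}\qquad\text{and}\qquad V(R_A(S))=V(S)\,A .
\]
The same argument gives these identities for weak resolutions, and the lemma follows by induction. We obtain $S_0$ by applying Lemma~\ref{lem:force}, with $t=1$, to the trivial word on $N-16$ strands.

Now let $S$ be given, and put $M=N-12$. Let $\delta$ be a braid that carries the strands $3,\ldots,14$, as a parallel band, to the last twelve positions. Write $g'=\delta^{-1}g\delta$ for $g\in G$. The word
\[
\delta^{-1}S\,\delta\,\Delta_N^{-2}\Delta_M^{-1}
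\]
resolves into $g'\Delta_M^{-1}$ if and only if $g\in V(S)$. It has $O(N^2)$ prescribed crossings. Lemma~\ref{lem:force} turns it into a shadow on $M+k$ strands, with $k=O(\log N)$, which resolves into $g'\Delta_M^{-1}\Delta_{M+k}^2$ if and only if $g\in V(S)$.

Apply Lemma~\ref{lem:join} to this shadow, and multiply on the left by $\gamma^{-1}$. We obtain a word on $k+3$ strands that resolves into $g$ if and only if $g\in V(S)$. Conjugate it by a braid that moves the strands $3,\ldots,14$ as a band to the first twelve positions, and then add two straight strands on the left. The result is a word $W$ on $k+5$ strands that resolves into $g$ if and only if $g\in V(S)$, and whose first two strands have no crossings.

We claim that $WQ_A$ resolves into $g\in G$ if and only if $g\in V(S)A$. The ``if'' part is clear. Conversely, suppose that the factor $Q_A$ is resolved into the braid $q$. Then $W$ is resolved into $gq^{-1}$, a pure braid on the first $14$ strands. Since the first two strands of $W$ have no crossings, this braid lies in $G$. Hence $q\in G$, so that $q\in A$ by Proposition~\ref{pro:choice}, and $gq^{-1}\in V(S)$.

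The word $WQ_A$ has $O(N^3)$ prescribed crossings, a number that does not depend on $S$. Thus Lemma~\ref{lem:force} applies to it with some $t=O(\log N)$. Since $\mathcal A$ is finite, for all large $N$ and all $A\in\mathcal A$ we have
\[
k+5+8(t+1)\le N .
\]
Pad $WQ_A$ with straight strands on the right until it has $N-8(t+1)$ strands, and apply Lemma~\ref{lem:force}. The result is a pure shadow $S'$ on $N$ strands with $V(S')=V(S)A$. It consists of one copy of $S$ inside a frame that depends only on $A$ and $N$. This frame is $R_A$.
\end{proof}

\section{Proof of Lemma~\ref{lem:link}}\label{sec:link}

The link $T_{n,n}$ consists of $n$ fibres of the Hopf fibration. The closure of $\Delta_N^2$ gives $N$ fibres in one standard solid torus, and $z_1,z_2,z_3$ give three fibres in the complementary one. This proves the first statement.

Now take a resolution of $\widehat S$ with core $T_{n,n}$, and let $T$ be the core of the induced resolution of $S$. We must allow for the orientations in our diagram to differ from the standard ones.

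All linking numbers are $\pm1$. So each of the $N$ components coming from $S$ passes under each $z_i$ exactly once. In the complement of $z_1\cup z_2\cup z_3$, it thus represents $a_1^{\varepsilon_1}a_2^{\varepsilon_2}a_3^{\varepsilon_3}$. Here $a_i$ is the Wirtinger meridian of the arc of $z_i$ that reaches across the band, and $\varepsilon_i$ is the sign of the crossings of this component with $z_i$.

Untying the local knots maps this group onto the group of $T_{3,3}$. There, each of the $N$ components represents $h^{\pm1}$, where $h$ is the central class of a fibre. Passing to homology shows that their sign vectors $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ agree up to an overall sign.

Suppose that two opposite vectors occur. The quotient by $h$ is the free group of a pair of pants. After inverting some of the $a_i$, in this quotient we have
\[
a_1a_2a_3=1=a_1^{-1}a_2^{-1}a_3^{-1}.
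\]
Then $a_1$ and $a_2$ commute. This is impossible in a free group, since they are independent in homology. So all crossings of $z_1$ with the band have the same sign.

Delete $z_2$ and $z_3$, and untie any local knots in $z_1$. Then $z_1$ is the standard axis. Its complement is a solid torus with a meridian disk that meets each of the $N$ components once, and along which it can be cut open to give our string link.

The closure of $T$ in this solid torus has no local knots. Indeed, by linking numbers, a decomposing sphere meets the disk in curves that enclose at most one puncture each, so it can be surgered off the disk. Hence the closure of $T$ is the closed braid $\Delta_N^2$ in the solid torus.

Our punctured disk has the same homology class and Euler characteristic as the fibre of the exterior of this closed braid. It is therefore isotopic to the fibre~\cite{Thu}, and so $T$ is a braid. Braids whose closures are isotopic in the solid torus are conjugate~\cite[Theorem~2.1]{KaT}. As $\Delta_N^2$ is central, $T=\Delta_N^2$. \qed

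\section{Proof of Lemma~\ref{lem:knot}}\label{sec:knot}

We connect the components of $\widehat S$ into a $4$-regular graph, and replace each vertex by a tangle that is too wide to be produced anywhere else in the shadow. Write $L=T_{n,n}$.

\subsection{The construction}

For even $m>4\cdot3^n$, let $\Gamma$ be the antiprism graph with vertex set $\mathbb Z/m$, in which $a$ is adjacent to $a\pm1$ and $a\pm2$. It is simple, planar, and $3$-connected. Its triangles are the sets $\{a,a+1,a+2\}$. Call such a triangle \emph{special} if $a=3^i$ with $1\le i\le n$, and in that case call its edge $\{a,a+2\}$ \emph{long}. We need two properties of $\Gamma$.

\begin{enumerate}
\item[(G1)] At least six edges leave every set of between $2$ and $m-2$ vertices. Consequently $\Gamma-u$ is $3$-edge-connected for every vertex $u$.
\item[(G2)] A nonidentity automorphism takes at most two special triangles to special triangles.
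\end{enumerate}

For (G1), write the set as a union of maximal cyclic intervals. One interval is left by six edges. Two are left by at least five, and hence by six, since all degrees are even. Three or more are left by at least six edges of the form $\{a,a+1\}$. For (G2), the edges $\{a,a+1\}$ are exactly those lying in two triangles, so every automorphism has the form $a\mapsto t\pm a$. A sum or a nonzero difference of two of the numbers $3^i$ determines these two numbers.

Draw $\Gamma$ so that its $i$th special triangle traces the $i$th component of $\widehat S$. Place the two edges of this triangle that are not long on a short crossing-free arc outside the rectangle containing $S$. Since $\Gamma$ is planar, and any two systems of $n$ disjoint arcs in an open disk are equivalent, we can draw the remaining edges outside the rectangle so that they cross only long edges. Make one such drawing, the same for all $S$, for the least admissible $m$. For larger $m$, lengthen the antiprism between the vertices $-1$ and $0$, inside a small disk that misses $\widehat S$. The width of these drawings is bounded independently of $m$ and of the shadow $S$ in~\eqref{eq:S}.

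The \emph{trunk} of a knot is the least possible maximum number of its intersections with a level sphere of a standard height function on $S^3$. A rational tangle can be presented as a $4$-braid with two caps. Hence there is a constant $w$, independent of $m$ and $S$, with the following property:
\begin{enumerate}
\item[(W)] every knot obtained by resolving the drawing and replacing each vertex with a rational tangle has trunk at most $w$.
\end{enumerate}
The torus knot $T_{p,q}$ has trunk $2\min(p,q)$~\cite{Oza}. A satellite with winding number $r$ has trunk at least $r$ times that of its companion~\cite{KW}. Fix a torus knot $J$ with trunk greater than $w$.

Choose an Euler tour of $\Gamma$. Replace each vertex of the drawing by a \emph{marker}: a disk containing the shadow of two parallel strands tied in $J$, together with at most six crossings that permute their four ends. Choose these crossings so that the resulting curve follows the tour, and traverses the two parallel strands in the same direction. Each marker has at most $\kappa$ crossings, where $\kappa$ depends only on $J$. We now fix $m>\kappa+3$. The resulting knot shadow is $R(S)$.

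To define $K$, put $\Delta_N^2$ in place of $S$, resolve the rest of $\widehat S$ so as to obtain $L$, let the other edges pass under the long ones, and resolve each marker as two parallel strands tied in $J$. Clearly, if $S$ resolves into $\Delta_N^2$, then $R(S)$ resolves into $K$.

\subsection{Spheres in the exterior of $K$}

By a \emph{companion} of a knot we mean a copy of the exterior of $J$ that is disjoint from the knot, and whose meridian has linking number $\pm2$ with it. Its boundary is an incompressible torus. The knot $K$ has a companion $Y_u$ for each vertex $u$. The solid torus complementary to $Y_u$ has a meridian disk $D_u$ that meets $K$ twice, and the ball of the marker at $u$ is a regular neighbourhood of $Y_u\cup D_u$.

\begin{fact}\label{fac:small}
A knot that is the union of a resolved marker and a rational tangle has at most $\kappa+2$ disjoint companions.
\end{fact}

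\begin{proof}
Its group is generated by the at most $\kappa+2$ Wirtinger generators of the marker. Let $\zeta^2$ be a root of the Alexander polynomial of $J$. By Seifert's formula for satellites (see~\cite{LM}), each companion contributes a nonzero direct summand to the Alexander module specialized at $\zeta$. The dimension of this vector space is at most the number of generators.
\end{proof}

\begin{fact}\label{fac:prime}
The knot $K$ is prime.
\end{fact}

\begin{proof}
Suppose that $\Sigma$ is a nontrivial decomposing sphere. A simple closed curve on $\Sigma\setminus K$ has linking number $0$ or $\pm1$ with $K$. If $\Sigma$ met $\partial Y_u$ essentially, an innermost curve would be a meridian of $J$, with linking number $\pm2$. So we may assume that $\Sigma$ misses every $Y_u$.

For the same reason, each curve of $\Sigma\cap D_u$ encloses at most one puncture of $D_u$. Surgery along innermost subdisks gives a nontrivial decomposing sphere that misses all the marker balls. By (G1), one of its sides contains just a subarc of one edge. But every edge lies in an unknotted cycle, either a special triangle or a cycle without long edges. So this subarc is unknotted, a contradiction.
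\end{proof}

A \emph{Conway sphere} is a sphere that meets $K$ in four points. Compressibility will always refer to the exterior of $K$. A compressing disk splits one side of a Conway sphere into two balls with one arc each, so Fact~\ref{fac:prime} gives the following.
\begin{enumerate}
\item[(C)] One side of a compressible Conway sphere is a rational tangle, possibly with $K$ tied into it as a local knot.
\end{enumerate}
In particular, a Conway sphere with a companion on each side is incompressible, because a handlebody contains no incompressible torus.

A \emph{vertex system} is a family of disjoint balls $P_u\supset Y_u$, bounded by Conway spheres, such that contracting each $P_u$ to a point $u$ turns $K$ into an embedding of $\Gamma$ whose special triangles form $L$. The marker balls in the definition of $K$ form a vertex system.

Suppose that we enlarge $P_u$ to a ball that misses the other balls, and meets the graph only in $u$ and initial segments of its four edges. Then we still have a vertex system. Indeed, a special triangle can change only by losing a local knot, and it has none.

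\begin{proposition}\label{pro:system}
Let $\Sigma$ be a union of disjoint incompressible Conway spheres. After an isotopy preserving $K$, the surface $\Sigma$ misses all the $Y_u$ and the boundary of some vertex system.
\end{proposition}

\begin{proof}
First minimize the intersection of $\Sigma$ with the tori $\partial Y_u$. Any remaining curves are essential, and an innermost one on $\Sigma$ shows that they are meridians of $J$. An incompressible surface with meridional boundary in a torus knot exterior is a union of boundary-parallel annuli~\cite{Tsa}. So no curves remain.

Keeping $\Sigma$ off the $Y_u$, choose its position and a vertex system so that $\Sigma\cap\bigcup_u\partial P_u$ has as few curves as possible. Both surfaces are incompressible and $K$ is prime. The usual innermost disk arguments therefore remove all curves that bound a disk with at most one puncture on either surface. The balls used in these arguments contain no companions. So every curve splits the punctures into two pairs, on both surfaces.

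If there is any such curve, then some component $\Pi$ of $\Sigma$ outside the balls is a twice-punctured disk or an unpunctured annulus. An annulus joining different balls $P_u$ and $P_{u'}$ would have two edges at $u$ on each side. As $\Gamma$ is simple, $\{u,u'\}$ would then separate $\Gamma$, which is impossible.

So $\partial\Pi$ lies on a single sphere $\partial P_u$, and $\Pi$ cuts the complement of $P_u$ into two regions. Since $\Gamma-u$ is $3$-edge-connected, one of these regions contains none of the other balls. If $\Pi$ is an annulus, this region misses $K$. If $\Pi$ is a disk, the region contains just the initial segments of two edges at $u$, ending at the punctures of $\Pi$. In either case, adding the region to $P_u$ and pushing slightly past $\Pi$ gives a vertex system with fewer intersection curves. This is a contradiction.
\end{proof}

\subsection{Recovering the link}

Suppose that some resolution of $R(S)$ is $K$. Replace the contents of as many marker balls as possible by rational tangles, subject to the result still being a knot of type $K$. Call the other marker balls \emph{active}, and identify the resulting knot with $K$.

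\smallskip\noindent\emph{The boundary of an active ball is incompressible.} Otherwise (C) applies. Its content is not rational, since it could then be counted as replaced. If its content is a rational tangle with $K$ tied in, or if its complement is a rational tangle, then $K$ is the union of a resolved marker and a rational tangle. This contradicts Fact~\ref{fac:small}, as $K$ has $m$ disjoint companions. Finally, suppose that its complement is a rational tangle with $K$ tied in. Then we could replace its content by a rational tangle that closes the untied complement into an unknot. The result would still be $K$, contrary to our choice.

\smallskip
By Proposition~\ref{pro:system}, we may assume that the boundaries of the active balls miss the $Y_u$ and the boundary of a vertex system $\{P_u\}$.

\smallskip\noindent\emph{Every $Y_u$ lies in an active ball.} If not, replace the content of each active ball by a rational tangle that joins its ends in the same way. This does not change the linking number with the meridian of $Y_u$, so the new knot is a satellite of $J$ with winding number two. Its trunk exceeds $w$, contradicting (W).

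\smallskip\noindent\emph{An active ball $B$ contains at most one $Y_u$.} Close its content by a rational tangle that joins the ends as the rest of $K$ does. Fact~\ref{fac:small} shows that $B$ contains at most $\kappa+2\le m-2$ of the $Y_u$. If $\partial B$ lies outside all the $P_u$, then at most four edges leave the set of vertices inside $B$, and we apply (G1). If $\partial B$ lies inside some $P_u$, then $B$ cannot contain the complement of $P_u$, and so $B\subset P_u$.

\smallskip
There are $m$ companions and $m$ marker balls. Hence every marker ball is active and contains exactly one companion. Let $B_u$ be the marker ball that contains $Y_u$; it is nested with $P_u$. If $P_u\subset B_u$, then $\partial B_u$ meets each of the four edges at $u$ once, and we may enlarge $P_u$ just past $B_u$. So we may assume that $B_u\subset P_u$ for all $u$.

Contracting the marker balls gives an embedding of $\Gamma$ whose diagram is a resolution of our drawing. Since $\Gamma$ has no loops, the four arcs that leave $B_u$ all run to $\partial P_u$. Thus sending $u$ to the vertex whose marker ball is $B_u$ is an automorphism of $\Gamma$. In the embedding just described, the images of the special triangles form $L$, possibly with local knots tied in.

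If this automorphism were not the identity, then by (G2) at least two of these images would not be special. Triangles that are not special contain no long edge, so two of them never cross in the drawing. Their linking number would be $0$, whereas any two components of $L$ have linking number $\pm1$.

So the automorphism is the identity, and the special triangles themselves form a link with core $L$. Their diagram is a resolution of $\widehat S$. Hence $\widehat S$ weakly resolves into $L$, which proves Lemma~\ref{lem:knot}. \qed

\section{Open questions}

We have made no attempt to keep $N$ small. What is the least $n$ for which recognizing the shadows of $T_{n,n}$ is NP-complete? By~\cite{AS}, it is at least $4$ unless $\mathrm P=\mathrm{NP}$.

Our proof for $K$ relies on its essential tori and Conway spheres. Does Theorem~\ref{thm:knot} hold for some hyperbolic knot, or for some torus knot?

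In the other direction, Medina and Salazar~\cite{MS} proved that every large reduced shadow resolves into a large torus knot $T_{2,m+1}$, a large twist knot, or a connected sum of many trefoils. Can the shadows of each fixed knot in these three families be recognized in polynomial time?

\begin{thebibliography}{99}

\bibitem{ARS} A.~Alba, S.~Ram\'\i rez, and G.~Salazar, \emph{Regular projections of the link L6n1}, J. Knot Theory Ramifications 32 (2023), 2350006.

\bibitem{AS} A.~Alba and G.~Salazar, \emph{Deciding if a shadow resolves into a given link: linear-time algorithms}, arXiv:2608.19484.

\bibitem{CO} T.~Cochran and K.~Orr, \emph{Not all links are concordant to boundary links}, Ann. of Math. 138 (1993).

\bibitem{vEB} P.~van Emde Boas, \emph{The convenience of tilings}, in: Complexity, Logic, and Recursion Theory, Dekker, 1997.

\bibitem{Han} R.~Hanaki, \emph{Pseudo diagrams of knots, links and spatial graphs}, Osaka J. Math. 47 (2010).

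\bibitem{KaT} C.~Kassel and V.~Turaev, \emph{Braid Groups}, Springer, 2008.

\bibitem{KW} N.~Kavi and W.~Wu, \emph{Trunk of satellite and companion knots}, Topology Appl. 272 (2020).

\bibitem{KT} D.~Koenig and A.~Tsvietkova, \emph{NP-hard problems naturally arising in knot theory}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 420--441.

\bibitem{KY} S.~Kojima and M.~Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979).

\bibitem{Lac} M.~Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923.

\bibitem{LM} C.~Livingston and P.~Melvin, \emph{Abelian invariants of satellite knots}, Lecture Notes in Math. 1167, Springer, 1985.

\bibitem{MS} C.~Medina and G.~Salazar, \emph{The knots that lie above all shadows}, arXiv:1903.01971.

\bibitem{dMRST} A.~de Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, \emph{The unbearable hardness of unknotting}, Adv. Math. 381 (2021).

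\bibitem{MNU} A.~Myasnikov, A.~Nikolaev, and A.~Ushakov, \emph{Knapsack problems in groups}, Math. Comp. 84 (2015).

\bibitem{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).

\bibitem{Oza} M.~Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010).

\bibitem{Tak} Y.~Takimura, \emph{Regular projections of the knot $6_2$}, J. Knot Theory Ramifications 27 (2018), 1850081.

\bibitem{T1} K.~Taniyama, \emph{A partial order of knots}, Tokyo J. Math. 12 (1989).

\bibitem{T2} K.~Taniyama, \emph{A partial order of links}, Tokyo J. Math. 12 (1989).

\bibitem{Thu} W.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.

\bibitem{Tsa} C.~M.~Tsau, \emph{Incompressible surfaces in the knot manifolds of torus knots}, Topology 33 (1994).

\end{thebibliography}

\end{document}
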